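\documentclass[twoside]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\ol}{\overline}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title[Deformed preprojective algebras of type $L$]{Deformed preprojective
algebras of type $L$: a short computation of the K\"ulshammer spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holm and Zimmermann determined the dimensions of the K\"ulshammer spaces of
the deformed preprojective algebras of type $L_n$ in characteristic $2$, and
used them to separate most of these algebras up to derived equivalence and
stable equivalence of Morita type. We give a short proof of their results.
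One trace map identifies the radical modulo commutators with $K[t]/(t^n)$,
and turns squaring into $f\mapsto vf^2$ for a fixed element $v$. The
dimension formula is then an inequality between orders of power series.
The argument applies to every deformation polynomial and every field of
characteristic $2$, and it also separates the pairs of algebras which
Holm and Zimmermann left open.
\end{abstract}

\maketitle

\section{Introduction}

The preprojective algebras of Gelfand and Ponomarev \cite{GP} are
finite-dimensional and selfinjective for the $ADE$ Dynkin diagrams, and also
for the graph $L_n$, a line with $n$ vertices and a loop at one end.
Bia\l kowski, Erdmann and Skowro\'nski \cite{BES} defined deformations of these
algebras, and characterised them among selfinjective algebras by the third
syzygies of their simple modules.

This paper concerns type $L$. Throughout, $K$ is a field of characteristic
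$2$, and all equivalences are $K$-linear. For $n\ge1$ and $p\in K[X]$, the
algebra $L_n^p$ is the path algebra of the quiver $Q$
\[
\epsilon\circlearrowright 0
\underset{\ol a_0}{\overset{a_0}{\rightleftarrows}} 1
\underset{\ol a_1}{\overset{a_1}{\rightleftarrows}} \cdots
\underset{\ol a_{n-2}}{\overset{a_{n-2}}{\rightleftarrows}} n-1
\]
modulo the relations
\begin{gather*}
a_s\ol a_s+\ol a_{s-1}a_{s-1}=0\quad(1\le s\le n-2),\qquad
\ol a_{n-2}a_{n-2}=0,\\
\epsilon^{2n}=0,\qquad \epsilon^2+\epsilon^3p(\epsilon)+a_0\ol a_0=0.
\end{gather*}
Paths are read from left to right, and $e_s$ is the trivial path at $s$.
For $n=1$ the terms involving arrows other than $\epsilon$ are omitted.
Writing $p=\sum p_kX^k$, we put
\[
j_n(p)=\min\big(\{k\mid p_{2k}\ne0\}\cup\{n-1\}\big).
\]
Thus $j_n(X^{2j})=j$ for $0\le j<n$.

Holm and Zimmermann \cite[Theorem 1.1]{HZ} proved two statements for perfect
$K$. The number $n$ is invariant under derived equivalences and stable
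equivalences of Morita type between these algebras. Moreover, for distinct
$j,k\in\{0,\dots,n-1\}$, there is no such equivalence between $L_n^{X^{2j}}$
and $L_n^{X^{2k}}$, except possibly when $\{j,k\}=\{n-2r,n-2r-1\}$ with
$1\le r\le\lceil\frac{n-2}2\rceil$. We obtain both statements, without the
exception.

\begin{Theorem}\label{thm:equiv}
If $L_n^p$ and $L_m^q$ are derived equivalent or stably equivalent of Morita
type, then $n=m$ and $j_n(p)=j_n(q)$. In particular, no two of the algebras
$L_n^{X^{2j}}$, $0\le j<n$, are equivalent in either sense.
\end{Theorem}

The invariants used in \cite{HZ} come from the spaces
\[
T_i(A)=\{a\in A\mid a^{2^i}\in[A,A]\}\qquad(i\ge0)
\]
of K\"ulshammer \cite{Ku}, where $[A,A]$ is the linear span of the
commutators. Their behaviour under derived equivalences was studied by
Zimmermann \cite{Z}, and under stable equivalences of Morita type by Liu,
Zhou and Zimmermann \cite{LZZ}. For $p=X^{2j}$ and perfect $K$, the next
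result is \cite[Theorem 1.2]{HZ}, the main computation of that paper.

\begin{Theorem}\label{thm:dim}
Let $A=L_n^p$ and $j=j_n(p)$. Then for all $i\ge0$
\begin{enumerate}
\item[(a)] $\displaystyle\dim_KT_i(A)-\dim_K[A,A]=
n-\max\left(\left\lceil\frac{2n-(2^{i+1}-2)j-(2^{i+1}-1)}{2^{i+1}}
\right\rceil,0\right)$,
\item[(b)] $\dim_K[A,A]=\frac13n(n-1)(2n+5)$.
\end{enumerate}
\end{Theorem}

The proof in \cite{HZ}, the only earlier one known to us, constructs a basis
from seven families of paths and verifies that $A$ is symmetric. It then
finds $[A,A]$ by an induction on $n$ and an estimate for the centre. Finally
it decides when a power of a polynomial in $\epsilon$ lies in the span of
the powers of $\epsilon^2+\epsilon^{2j+3}$. This last part is an elimination
in five steps, using Lucas' theorem and two further inductions.

We work instead over $S=K[[t]]$, where $t=x^2+x^3p(x)$. The ring $K[[x]]$ is
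free over $S$ with basis $1,x$, and \emph{taking the coefficient of $x$}
defines a trace on $A$. This one map gives the basis, the symmetry and the
commutator subspace. If $x^2=u+vx$ with $u,v\in S$, the elimination is
replaced by the identity
\[
(f+gx)^2=(f^2+ug^2)+vg^2\,x\qquad(f,g\in S).
\]

Several ingredients have predecessors. The central element through which $t$
acts is in \cite[Section 3]{HZ}, and the reduction to polynomials in
$\epsilon$ modulo powers of $t$ is in \cite[Section 4]{HZ}. The use of a
quadratic extension is suggested by the description in \cite{BES2} of the
algebras $L_n^p$ as stable Auslander algebras of curve singularities of type
$A_{2n}$. Their symmetry was proved in \cite{BES2} and in \cite{HZ}. For the
undeformed algebra, a trace function and $A/[A,A]$ are treated by Eu
\cite{Eu}. We use no result of these papers in the proofs. Theorem
\ref{thm:dim} is proved from the relations alone. Theorem \ref{thm:equiv}
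needs in addition the trace of an endomorphism of a projective module, and
Rickard's theorem on derived equivalences of selfinjective algebras.

Section \ref{sec:general} treats the squaring map on $A/[A,A]$ and its
invariance. In Section \ref{sec:L} we construct the trace on $L_n^p$, and in
Section \ref{sec:main} we deduce the two theorems.

\section{Hochschild homology in degree zero and the squaring map}
\label{sec:general}

\subsection{The squaring map}
In any $K$-algebra $A$ we have $(a+b)^2=a^2+b^2+[a,b]$ and
$(ab)^2-(ba)^2=[a,bab]$. Hence squaring induces an additive map $\mu$ on
$HH_0(A)=A/[A,A]$, and
\[
T_i(A)/[A,A]=\ker\mu^i.
\]

In the rest of this section algebras are finite-dimensional and, modulo their
radical, products of copies of $K$. Then $[A,A]\subseteq\rad A$, and
\[
H(A):=\rad A/[A,A]
\]
consists exactly of the classes killed by some power of $\mu$. It is a module
over the centre $Z(A)$. Let $W(A)$ be the $Z(A)$-submodule generated by
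$\mu(H(A))$.

\subsection{Invariance}
This subsection is needed only for Theorem \ref{thm:equiv}. A \emph{stable
equivalence of Morita type} between $A$ and $B$ is given by
finite-dimensional bimodules ${}_AM_B$ and ${}_BN_A$, projective on either
side, with bimodule isomorphisms $M\otimes_BN\cong A\oplus P$ and
$N\otimes_AM\cong B\oplus P'$, where $P$ and $P'$ are projective bimodules.
The following proposition is a variant of the transfer arguments in
\cite{LZZ} and \cite{KLZ}. We include a proof because we also keep track of
the centre.

\begin{Proposition}\label{prop:inv}
If $A$ and $B$ are stably equivalent of Morita type, there is a $K$-linear
bijection $H(A)\to H(B)$ which commutes with $\mu$ and maps $W(A)$ onto
$W(B)$.
\end{Proposition}

\begin{proof}
An endomorphism $\varphi$ of a finitely generated projective right $B$-module
has a Hattori--Stallings trace $\tr\varphi\in B/[B,B]$ \cite{Ha,St}: extend
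$\varphi$ by zero to a free module and add the diagonal entries $b_{kk}$ of
its matrix. It satisfies $\tr(\varphi\psi)=\tr(\psi\varphi)$, and the trace of
a block matrix is the sum of the traces of its diagonal blocks. Also
$\tr(\varphi^2)=\mu(\tr\varphi)$, since the terms of $\sum b_{kl}b_{lk}$ with
$k\neq l$ cancel in pairs modulo commutators.

So $\theta_M(a)=\tr(m\mapsto am)$ defines a linear map $HH_0(A)\to HH_0(B)$
which commutes with $\mu$, and hence sends $H(A)$ to $H(B)$. Define
$\theta_N$ likewise. The rule for block matrices gives
$\tr(\varphi\otimes1_N)=\theta_N(\tr\varphi)$.

Let $z\in Z(B)$. The bimodule endomorphism $m\otimes m'\mapsto mz\otimes m'$
of $M\otimes_BN\cong A\oplus P$ has two diagonal blocks: multiplication by
some $z'\in Z(A)$, and a bimodule endomorphism $\psi$ of $P$. For
$a\in J:=\rad A$ we get
\[
\theta_N\big(z\,\theta_M(a)\big)=\tr(m\otimes m'\mapsto amz\otimes m')
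=z'a+\tr(a\psi).
\]
The map $a\psi$ sends $J^kP$ into $J^{k+1}P$. The quotients $J^kP/J^{k+1}P$
are projective right $A$-modules, as this holds for $P=A\otimes_KA$. So the
filtration splits over $A$, the diagonal blocks of $a\psi$ are zero, and
$\tr(a\psi)=0$.

For $z=1$ we have $z'=1$. By symmetry, $\theta_M$ and $\theta_N$ are
therefore inverse bijections between $H(A)$ and $H(B)$. For general $z$ we
obtain $z\,\theta_M(a)=\theta_M(z'a)$. Thus $\theta_M(W(A))$ is a
$Z(B)$-submodule containing $\mu(H(B))$, so it contains $W(B)$. In the same
way $\theta_N(W(B))$ contains $W(A)$.
\end{proof}

\section{Deformed preprojective algebras of type $L$}\label{sec:L}

From now on $A=L_n^p$ and $j=j_n(p)$.

\subsection{A quadratic extension}
Put
\[
R=K[[x]],\qquad t=x^2+x^3p(x),\qquad S=K[[t]]\subset R,\qquad \ol S=S/t^nS.
\]
The series $t^k$ and $t^kx$ have orders $2k$ and $2k+1$ in $x$. Hence
$R=S\oplus Sx$ and $tR=x^2R$. In particular
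\[
x^2=u+vx\qquad\text{with }u,v\in tS.
\]
Define the $S$-linear map $\partial:R\to S$ by $\partial(f+gx)=g$.

\begin{Lemma}\label{lem:v}
We have $\partial(y^2)=v\,\partial(y)^2$ for all $y\in R$, and
$v\ol S=t^{j+1}\ol S$.
\end{Lemma}

\begin{proof}
The first claim follows from $(f+gx)^2=f^2+g^2(u+vx)$. For the second,
differentiate $x^2=u+vx$ with respect to $x$. In characteristic $2$ this gives
\[
v=\Big(\frac{du}{dt}+\frac{dv}{dt}\,x\Big)\frac{dt}{dx},
\qquad \frac{dt}{dx}=\sum_kp_{2k}x^{2k+2}.
\]
Since $u\equiv x^2\equiv t \pmod{x^3}$, the factor in brackets is a unit.
So the order of $v$ in $x$ is $2j+2$ if $j<n-1$, and at least $2n$ if
$j=n-1$. Its order in $t$ is half of this.
\end{proof}

\subsection{Generators over the centre}
In $KQ$ put $c_0=\epsilon^2+\epsilon^3p(\epsilon)$ and
$c_s=\ol a_{s-1}a_{s-1}$ for $1\le s\le n-1$. The relations of $A$ become
\begin{equation}\label{eq:rel}
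a_s\ol a_s=c_s\quad(0\le s\le n-2),\qquad c_{n-1}=0,\qquad\epsilon^{2n}=0.
\end{equation}
The element $c=\sum_sc_s$ is central in $A$: it commutes with $\epsilon$ and
the $e_s$, and
\[
ca_s=a_s\ol a_sa_s=a_sc,\qquad c\,\ol a_s=\ol a_sa_s\ol a_s=\ol a_sc.
\]
From $ce_{n-1}=0$ and $c^{k+1}e_s=a_s(c^ke_{s+1})\ol a_s$ we get
$c^{n-s}e_s=0$ for all $s$. So $A$ is an $\ol S$-algebra, with $t$ acting as
$c$. The homomorphism $R\to e_0Ae_0$, $x\mapsto\epsilon$, sends $t$ to $ce_0$
and is therefore $S$-linear. Consequently
\begin{equation}\label{eq:red}
a_s\ol a_s=te_s,\qquad\ol a_sa_s=te_{s+1},\qquad
\epsilon^2=ue_0+v\epsilon,\qquad t^{n-s}e_s=0.
\end{equation}

Call a path \emph{reduced} if it has no subpath $a_s\ol a_s$, $\ol a_sa_s$ or
$\epsilon^2$. There are just two reduced paths from $r$ to $s$: the shortest
path $\gamma_{rs}$, and $\delta_{rs}=\gamma_{r0}\,\epsilon\,\gamma_{0s}$.
By \eqref{eq:red}, any other path is a combination of shorter ones with
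coefficients in $tS$. Both reduced paths visit the vertex $\max(r,s)$. Hence
\begin{equation}\label{eq:span}
e_rAe_s=S\gamma_{rs}+S\delta_{rs},\qquad t^{\,n-\max(r,s)}\,e_rAe_s=0.
\end{equation}
In particular $A$ is finite-dimensional. Paths of length at least $2n$ are not
reduced, so they lie in the nilpotent ideal $tA$. Thus the arrows generate
$\rad A$, and $A/\rad A\cong K^n$.

\subsection{The trace}
Give the arrows $\epsilon$, $a_s$, $\ol a_s$ the \emph{weights} $x$, $1$, $t$
respectively. The weight $w(\pi)\in R$ of a path $\pi$ is the product of the
weights of its arrows. Define a $K$-linear map $\tau:KQ\to\ol S$ on paths by
\[
\tau(\pi)=\begin{cases}\partial(w(\pi))\bmod t^n&\text{if $\pi$ is closed,}\\
0&\text{otherwise.}\end{cases}
\]

\begin{Proposition}\label{prop:trace}
The map $\tau$ induces an $S$-linear map $A\to\ol S$ such that
\[
\tau(ab)=\tau(ba),\qquad\tau(a^2)=v\,\tau(a)^2\qquad(a,b\in A).
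\]
\end{Proposition}

\begin{proof}
A product of paths $\pi\pi'$ is a closed path exactly when $\pi'\pi$ is, and
then the weights agree. So $\tau(ab)=\tau(ba)$ on $KQ$. To see that $\tau$
factors through $A$, it is thus enough to check the relations \eqref{eq:rel}
after multiplying by a closed path $\pi$ at the relevant vertex $s$.

Since $w(c_s)=t=w(a_s\ol a_s)$, we have
$\tau(c_s\pi)=t\,\tau(\pi)=\tau(a_s\ol a_s\pi)$. Since $x^{2n}\in t^nR$, we
have $\tau(\epsilon^{2n}\pi)=0$. Finally, a closed path $\pi$ at $n-1$ either
avoids $\epsilon$, and then $w(\pi)\in S$, or it uses all the arrows
$\ol a_s$, and then $w(\pi)\in t^{n-1}R$. In both cases
$\tau(c_{n-1}\pi)=t\,\tau(\pi)=0$.

The identity $\tau(c_s\pi)=t\,\tau(\pi)$ also gives $S$-linearity. Both sides
of $\tau(a^2)=v\,\tau(a)^2$ are additive in $a$, and they agree on scalar
multiples of paths by Lemma \ref{lem:v}.
\end{proof}

\begin{Proposition}\label{prop:basis}
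The elements $t^k\gamma_{rs}$ and $t^k\delta_{rs}$ with
$0\le k<n-\max(r,s)$ form a $K$-basis of $A$. The algebra $A$ is symmetric, of
dimension $\frac13n(n+1)(2n+1)$.
\end{Proposition}

\begin{proof}
Put $m=\max(r,s)$. As $w(\gamma_{rs})=t^{m-s}$ and $w(\delta_{rs})=t^rx$, we
have
\[
\tau(\gamma_{rs}\gamma_{sr})=0,\qquad
\tau(\delta_{rs}\gamma_{sr})=\tau(\gamma_{rs}\delta_{sr})=t^m.
\]
Suppose that $y=f\gamma_{rs}+g\delta_{rs}$, with $f,g\in S$, satisfies
$\tau(yA)=0$. Then $0=\tau(y\gamma_{sr})=t^mg$ in $\ol S$, so $t^{n-m}$ divides
$g$ and $g\delta_{rs}=0$. Now $0=\tau(y\delta_{sr})=t^mf$, so $t^{n-m}$ divides
$f$ too, and $y=0$. Applied to a linear relation, this argument shows that the
generators from \eqref{eq:span} are independent. Therefore
\[
\dim_KA=\sum_{r,s}2\big(n-\max(r,s)\big)=2\sum_{k=1}^nk^2
=\tfrac13n(n+1)(2n+1).
\]

Applied to the components $e_rye_s$ of any $y\ne0$, the same argument shows
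that the ideal $\tau(yA)$ of $\ol S$ is nonzero, so it contains $t^{n-1}$.
Hence the coefficient of $t^{n-1}$ in $\tau(ab)$ is a nondegenerate symmetric
associative bilinear form on $A$.
\end{proof}

\subsection{The commutator subspace}

\begin{Proposition}\label{prop:H}
The trace $\tau$ induces an isomorphism of $S$-modules $H(A)\cong\ol S$, under
which $\mu$ becomes the map $f\mapsto vf^2$.
\end{Proposition}

\begin{proof}
As an $S$-module, $\rad A$ is generated by the non-closed paths, the elements
$te_s$ and the paths $\delta_{ss}$. A non-closed path $\pi$ starting at $s$
equals $[e_s,\pi]$. Each $te_s$ lies in $[A,A]$, because
$te_s-te_{s+1}=[a_s,\ol a_s]$ and $te_{n-1}=0$. Modulo $[A,A]$ we also have
\[
\delta_{ss}=\gamma_{s0}\,\epsilon\,\gamma_{0s}\equiv
\epsilon\,\gamma_{0s}\gamma_{s0}=t^s\epsilon.
\]
So $f\mapsto f\epsilon$ maps $\ol S$ onto $H(A)$. Since $\tau(f\epsilon)=f$,
this map is bijective with inverse $\tau$. The description of $\mu$ is given by
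Proposition \ref{prop:trace}.
\end{proof}

\section{The K\"ulshammer spaces and the main theorems}\label{sec:main}

\subsection{Dimensions of the K\"ulshammer spaces}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
(a) By Proposition \ref{prop:H}, the space $T_i(A)/[A,A]$ is isomorphic to the
kernel of
\[
\mu^i:\ol S\to\ol S,\qquad f\mapsto v^{2^i-1}f^{2^i}.
\]
By Lemma \ref{lem:v}, an element of order $k$ in $t$ lies in this kernel if
and only if
\[
2^ik+(2^i-1)(j+1)\ge n.
\]
So the kernel is $t^{k_0}\ol S$, where $k_0\le n$ is the least non-negative
integer solution, and its dimension is $n-k_0$. Doubling the inequality and
adding $1$ on the left does not change its integer solutions. The result is
\[
2^{i+1}k+(2^{i+1}-2)j+(2^{i+1}-1)\ge2n,
\]
so $k_0$ is the maximum appearing in the statement.

(b) Both $A/\rad A$ and $H(A)$ have dimension $n$. By Proposition
\ref{prop:basis},
\[
\dim_K[A,A]=\tfrac13n(n+1)(2n+1)-2n=\tfrac13n(n-1)(2n+5).\qedhere
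\]
\end{proof}

\subsection{Derived equivalence and stable equivalence of Morita type}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Derived equivalent finite-dimensional selfinjective algebras over a field are
stably equivalent of Morita type, by Rickard \cite[Corollary 5.5]{Ri}. Our
algebras are symmetric by Proposition \ref{prop:basis}. So by Proposition
\ref{prop:inv} it suffices to recover $n$ and $j$ from the dimensions of
$H(A)$ and $W(A)$.

The ring $S$ acts on $H(A)\cong\ol S$ through $Z(A)$. Conversely, each element
of $Z(A)$ acts $S$-linearly, hence as multiplication by an element of $\ol S$.
So the $Z(A)$-submodules of $H(A)$ correspond to the ideals of $\ol S$. The
ideal generated by all $vf^2$ is $v\ol S=t^{j+1}\ol S$. Thus
\[
\dim_KH(A)=n,\qquad\dim_KW(A)=n-j-1.\qedhere
\]
\end{proof}

\begin{Remark}
(1) The statement of \cite[Theorem 1.1]{HZ} needs neither $W(A)$ nor the
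centre. By Theorem \ref{thm:dim}, the invariant $\dim_KT_i(A)/[A,A]$ equals
$n$ for large $i$, and $\lfloor(n+j+1)/2\rfloor$ for $i=1$. The latter number
takes the same value at two different $j$ exactly for the exceptional pairs
listed in the introduction.

(2) If $K$ is algebraically closed, every $L_n^p$ is isomorphic to some
$L_n^{X^{2j}}$ with $0\le j<n$, by \cite[Theorem 2]{BES2}. Together with
Theorem \ref{thm:equiv}, this shows that over such a field isomorphism,
derived equivalence and stable equivalence of Morita type all coincide for
deformed preprojective algebras of type $L$.
\end{Remark}

\begin{Example}
The examples at the end of \cite{HZ} leave undecided the pair
$L_3^{X^0}$, $L_3^{X^2}$ and the pair $L_5^{X^4}$, $L_5^{X^6}$. Within each
pair the K\"ulshammer spaces have the same dimensions. However, $W(A)$ has
dimension $2$ for the first algebra and $1$ for the second. So in both cases
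the two algebras are neither derived equivalent nor stably equivalent of
Morita type.
\end{Example}

\end{document}
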